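\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{A Short Proof of Plurality Consensus\\ for the 3-Majority Dynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the \emph{3-majority dynamics} on a clique of $n$ colored nodes: in each synchronous
round, every node draws three random nodes and takes the most frequent color among them.
Becchetti, Clementi, Natale, Pasquale, Silvestri and Trevisan proved that a color which is held by
at least $n/\lambda$ nodes, with $\lambda<n^{1/3}$, and which leads every other color by
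$24\sqrt{2\lambda n\log n}$ nodes, takes over the network in $\mathcal O(\lambda\log n)$ rounds
with high probability.

\smallskip
We give a short, self-contained proof of this theorem. It has no phases and treats all competing
colors alike. After one rescaling of the process, the result follows from two applications of
Markov's inequality. The same proof gives the sharper form of the theorem obtained in 2026, in
which $\lambda$ is unrestricted and a lead of order $\sqrt{n\log n}$ is enough.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each of $n$ anonymous nodes holds one of $k$ colors. Let $c_1$ be the number of nodes
holding the most popular color, the \emph{plurality}, and let the \emph{bias} $s$ be its lead over
the runner-up. The \emph{Plurality Consensus} problem asks for a local update rule that brings all
nodes to this color whenever the bias is large enough.

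The \emph{3-majority dynamics}, in which every node repeatedly follows the majority of three random
nodes, is one of the most studied rules for this task (see the survey~\cite{BCN20}). For two colors
its behavior follows from the work of Doerr et al.~\cite{DGMSS11}. For many colors, the basic result
is the main theorem of Becchetti et al.~\cite[Theorem~3.1]{BCNPST}: if $\lambda<n^{1/3}$,
$c_1\ge n/\lambda$ and $s\ge 24\sqrt{2\lambda n\log n}$, then the plurality wins within
$\mathcal O(\lambda\log n)$ rounds w.h.p.\footnote{That is, with probability at least
$1-n^{-\Omega(1)}$. Logarithms are natural.}

The proofs of this theorem that we are aware of cut the process into phases. The bias is first
amplified until the plurality, or its lead, crosses some threshold, and a different argument then
removes the other colors. Along the way, one must also check that the plurality stays large.

\medskip\noindent
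\textbf{Our contribution.}
We give one argument that runs from the first round to the last. It shows that a bias
$s\ge 20\sqrt{n\log n}$ yields plurality consensus within $\lceil 32(n/c_1)\log n\rceil$ rounds
w.h.p., for any $k$. This contains the theorem of~\cite{BCNPST}, with its constants. Up to
constants, the stronger statement is already known~\cite{DRSSV26}, so our contribution is the proof.

The idea is the following. Fix a color $j\ne1$, and let $x_1$ be the current fraction of nodes
holding the plurality. In expectation, one round multiplies the gap between colors $1$ and $j$ by a
factor $1+g$, where $0\le g\le 2x_1$, and multiplies the size of color $j$ by $1+g-x_1$. We measure
both quantities against a scale that grows by the \emph{intermediate} factor $1+\frac34g$.

The gap grows faster than the scale, by a margin that pays for its variance. So, w.h.p., the
rescaled gap never loses half of its value; as a gap is at most $n$, the scale stays below $n$.
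The size of color $j$ grows more slowly than the scale, so the rescaled size decays geometrically
in expectation. Once it is below $1/n$, the color is extinct. Finally, the size of the plurality
needs no argument of its own, because it is the gap to a color that nobody holds.

\medskip\noindent
\textbf{Related work.}
The original proof~\cite{BCNPST} has three phases: the plurality grows to $2n/3$, the other colors
shrink to polylogarithmic size, and then they vanish. The first two phases use Chernoff bounds in
every round, and the persistence of the condition $c_1\ge n/\lambda$ is left implicit. D'Archivio,
Giakkoupis, Giroire and Natale~\cite{DGGN26} recently gave a short round-by-round analysis, valid
for any sample size $h\ge3$. It uses Bernstein's inequality to show that the bias grows and that the
plurality and the bias condition are preserved, and it has a separate endgame starting at $3n/4$.
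For $h=3$, it needs a bias of order $\sqrt{\lambda n\log n}$.

Smaller biases have been handled by controlling the noise over many rounds at
once~\cite{GL18,CMRSS25,SS25}. Shimizu and Shiraga~\cite{SS25} obtain plurality consensus from a
bias of order $\sqrt{n\log n}$ when the configuration has large enough $\ell_2$-norm. They use
Freedman's inequality~\cite{F75}, with separate arguments for ``strong'' and ``weak'' colors.
D'Archivio~\cite{D26} obtains the time bound $\mathcal O((n/c_1)\log n)$ for
$c_1=\omega(\sqrt n\log n)$, by following the process until it is suitably balanced and then
invoking~\cite{SS25}. The condition on $c_1$ is absent from the result of d'Amore, Rybicki, Shimizu,
Shiraga and Vacus~\cite[Theorem~1.2]{DRSSV26}, which covers all $h\ge3$; its proof has
$\mathcal O(\log n)$ amplification phases and a final phase. These works also treat unbiased initial
configurations, which we do not.

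Several of our ingredients have appeared before. The closest is in~\cite[Lemma~6.1]{D26}, where a
gap is divided by the product of its full expected growth factors $1+g$, and Freedman's inequality
is applied to the resulting martingale during the unbalanced phase. That a gap grows faster than the
smaller of its two colors is the intuition behind~\cite[Section~2.1]{GL18}; see
also~\cite[Lemma~3.1]{DRSSV26}. Weak colors are eliminated through their expected size
in~\cite{SS25}, and exponential supermartingales are classical~\cite{F75}. To our knowledge, what is
new is the use of a slower scale that is valid in every round and controls both the gap and the
extinction of the color. This is what removes the phases.

\medskip\noindent
\textbf{Roadmap.}
Section~\ref{sec:prel} fixes the notation and computes the expected effect of a round.
Section~\ref{sec:ub} proves the theorem, and Section~\ref{sec:open} lists some open questions. The
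only auxiliary estimate we need is proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

A \emph{configuration} is a vector $\mathbf c=(c_1,\dots,c_k)$ of non-negative integers with sum
$n\ge 2$, where $c_i$ counts the nodes of color $i$. For $i\in[k]$ and $j\ne1$, put
\[
x_i=\frac{c_i}{n},\qquad \gamma=\sum_i x_i^2,\qquad d_j=c_1-c_j,\qquad g_j=x_1+x_j-\gamma .
\]
We call $d_j$ the \emph{gap} of color $j$, and $s(\mathbf c)=\min_{j\ne1}d_j$ the \emph{bias}. The
3-majority dynamics is the following rule.
\begin{quote}
\textit{In each round, every node draws three nodes, independently and uniformly from all $n$. If
some color occurs at least twice in its sample, the node takes that color; otherwise it takes the
color drawn first.}
\end{quote}
By symmetry, breaking ties at random gives the same process. We write $C_j^{(t)}$ and $D_j^{(t)}$
for the size and the gap of color $j$ after $t$ rounds. When a single round starting from
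$\mathbf c$ is considered, we write $C_j'$ and $D_j'$ for their new values.

The next two lemmas are variants of \cite[Lemmas~2.1 and~2.2]{BCNPST}, and we prove them in full.
The reformulation of the rule used in the first proof is taken from~\cite{BCEKMN17}.

\begin{lemma}[expected sizes and gaps]\label{lem:mean}
Starting from $\mathbf c$, the nodes choose their new colors independently, and each takes color $i$
with probability $q_i=x_i(1+x_i-\gamma)$. Hence, for every $j\ne1$,
\[
\E[D_j']=(1+g_j)\,d_j \qquad\text{and}\qquad \E[C_j']=(1+g_j-x_1)\,c_j .
\]
\end{lemma}
\begin{proof}
If the second and third colors drawn agree, the node takes their color; otherwise it takes the
first. So $q_i=x_i^2+(1-\gamma)x_i$. The two expectations are $n(q_1-q_j)$ and $nq_j$.
\end{proof}

\begin{lemma}[drift of a gap]\label{lem:drift}
If $s(\mathbf c)\ge b>0$, then $\gamma\le x_1$ and $d_jg_j\ge b\,x_1(1-x_1)$ for every $j\ne1$.
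\end{lemma}
\begin{proof}
We have $x_1-\gamma=\sum_{i\ne1}x_i(x_1-x_i)\ge\frac bn(1-x_1)\ge0$. Since $d_j\ge b$ and
$d_j/n=x_1-x_j$,
\[
d_jg_j=d_jx_j+d_j(x_1-\gamma)\ \ge\ b\,x_j+b\,(x_1-x_j)(1-x_1)\ \ge\ b\,x_1(1-x_1).\qedhere
\]
\end{proof}

\section{The upper bound for 3-majority}\label{sec:ub}

In this section we prove the following bound, which holds for any number of colors.

\begin{theorem}[the upper bound]\label{thm:main}
Let the initial configuration $\mathbf c$ have bias $s\ge20\sqrt{n\log n}$. Then, with probability
at least $1-2/n^2$, all nodes have color $1$ after $T=\lceil 32\,(n/c_1)\log n\rceil$ rounds.
\end{theorem}

\noindent
The upper bounds of~\cite{BCNPST} are special cases. The first corollary contains their Theorem~3.1
and their Corollaries~3.3 and~3.4. It holds because $\lambda\ge n/c_1\ge1$.

\begin{cor}\label{cor:lambda}
Let $c_1\ge n/\lambda$ and $s(\mathbf c)\ge20\sqrt{\lambda n\log n}$; in particular,
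$s(\mathbf c)\ge24\sqrt{2\lambda n\log n}$ suffices. Then color $1$ wins within
$\mathcal O(\lambda\log n)$ rounds w.h.p.
\end{cor}

\noindent
The second corollary contains their Corollary~3.2. It follows from the first, since its hypothesis
forces $c_1\ge n/\lambda$: if $\lambda=2k$ then $c_1\ge n/k$, and otherwise
$c_1\ge s(\mathbf c)\ge\sqrt{\lambda n\log n}=n/\lambda$.

\begin{cor}\label{cor:k}
Let $\lambda=\min\{2k,(n/\log n)^{1/3}\}$ and $s(\mathbf c)\ge20\sqrt{\lambda n\log n}$. Then color
$1$ wins within $\mathcal O(\lambda\log n)$ rounds w.h.p.
\end{cor}

The proof of Theorem~\ref{thm:main} rests on one lemma, which compares a round with the factor
\[
a_j=1+\tfrac34\,g_j .
\]
It says that the size of color $j$ grows by less than $a_j$ in expectation, while its gap grows by
at least $a_j$ in the stronger sense of exponential moments.

\begin{lemma}[one round]\label{lem:round}
If $s(\mathbf c)\ge b>0$, then for every $j\ne1$ we have $a_j\ge1$ and
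\begin{align}
\E[C_j']&\le\Big(1-\frac{x_1}{4}\Big)\,a_jc_j, \label{eq:size}\\
\E\big[e^{-\theta D_j'}\big]&\le e^{-\theta a_jd_j}
\qquad\text{for all }0\le\theta\le\frac{b}{32n}. \label{eq:gap}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:drift}, $0\le g_j\le x_1+x_j\le\min\{2x_1,1\}$, so $1\le a_j\le2$. Then
\eqref{eq:size} follows from Lemma~\ref{lem:mean} and
\[
1+g_j-x_1=a_j+\frac{g_j}{4}-x_1\ \le\ a_j-\frac{x_1}{2}\ \le\ \Big(1-\frac{x_1}{4}\Big)a_j .
\]

For \eqref{eq:gap}, note that $D_j'$ is a sum of $n$ independent copies of a variable $\xi$ which is
$1$ with probability $q_1$, $-1$ with probability $q_j$, and $0$ otherwise. Its variance is at most
$\E[\xi^2]=q_1+q_j\le4x_1$, since $q_i\le 2x_i$. It is also at most
$\E[(1-\xi)^2]\le4(1-q_1)\le4(1-x_1)$, since $\gamma\le x_1$. By Lemma~\ref{lem:drift},
\[
\Var[\xi]\ \le\ 4\min\{x_1,1-x_1\}\ \le\ 8x_1(1-x_1)\ \le\ 8d_jg_j/b .
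\]
Thus $n\theta\,\Var[\xi]\le d_jg_j/4$. As $\theta\le1/32$, the standard bound of
Lemma~\ref{lem:mgf} gives
\[
\E\big[e^{-\theta D_j'}\big]\ \le\ \exp\big(-\theta(1+g_j)d_j+n\theta^2\,\Var[\xi]\big)
\ \le\ e^{-\theta a_jd_j}.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
A color that nobody holds never appears. By adding or deleting such colors, we may assume that
exactly one color is initially absent. There are then at most $n$ colors $j\ne1$. Their initial gaps
$d_j$ are all at least $s$, and the gap of the absent color is always $C_1^{(t)}$.

Let $a_j^{(t)}$ be the value of $a_j$ after $t$ rounds. Define a scale for each $j\ne1$, and a
stopping time, by
\[
A_j^{(t)}=\prod_{u=0}^{t-1}a_j^{(u)},\qquad
\tau=\inf\Big\{t\ge0\;:\;D_j^{(t)}<\tfrac12\,d_jA_j^{(t)}\ \text{ for some } j\ne1\Big\}.
\]
Note that $A_j^{(t+1)}$ is determined by the first $t$ rounds. If $t<\tau$ and all $A_j^{(t)}\ge1$,
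then $D_j^{(t)}\ge d_j/2\ge s/2$ for all $j\ne1$, so Lemma~\ref{lem:round} applies with $b=s/2$ and
gives $A_j^{(t+1)}\ge1$. By induction, all of this holds at every $t<\tau$. In particular, the gap of
the absent color gives $C_1^{(t)}\ge c_1/2$ for $t<\tau$. We write $\E_t$ for expectation given the
first $t$ rounds.

\smallskip\noindent
\emph{The gaps keep up with their scales.}
Let $\theta=s/(64n)$ and $W_j^{(t)}=\exp\big(-\theta D_j^{(t)}/A_j^{(t)}\big)$. For $t<\tau$,
inequality \eqref{eq:gap} with parameter $\theta/A_j^{(t+1)}\le\theta$ reads
$\E_t\big[W_j^{(t+1)}\big]\le W_j^{(t)}$. Hence
$\E\big[W_j^{(\min\{\tau,T\})}\big]\le W_j^{(0)}=e^{-\theta d_j}$. If $\tau\le T$, then
$W_j^{(\tau)}>e^{-\theta d_j/2}$ for some $j$. So Markov's inequality gives
\begin{equation}\label{eq:tau}
\Prob(\tau\le T)\ \le\ \sum_{j\ne1}e^{-\theta d_j/2}\ \le\ n\,e^{-s^2/(128n)}\ \le\ n^{-2}.
\end{equation}

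\smallskip\noindent
\emph{The other colors fall behind their scales.}
Let $Y^{(t)}=\sum_{j\ne1}C_j^{(t)}/A_j^{(t)}$ for $t<\tau$, and $Y^{(t)}=0$ for $t\ge\tau$. Since
$C_1^{(t)}\ge c_1/2$ for $t<\tau$, inequality \eqref{eq:size} gives
$\E_t\big[Y^{(t+1)}\big]\le\big(1-\frac{c_1}{8n}\big)Y^{(t)}$. Hence
$\E\big[Y^{(T)}\big]\le n\,e^{-c_1T/(8n)}\le n^{-3}$. If $\tau>T$, then
$A_j^{(T)}\le2D_j^{(T)}/d_j\le2n/s\le n$ for all $j\ne1$, so a single node of a color other than $1$
forces $Y^{(T)}\ge1/n$. So Markov's inequality gives
\begin{equation}\label{eq:alive}
\Prob\big(\tau>T\ \text{ and }\ C_1^{(T)}<n\big)\ \le\ n\,\E\big[Y^{(T)}\big]\ \le\ n^{-2}.
\end{equation}
Adding \eqref{eq:tau} and \eqref{eq:alive} proves the theorem.\qed

\section{Open Questions}\label{sec:open}

The update rule enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lem:round} and
the fact that absent colors stay absent. It is natural to ask whether a scale with the same
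properties exists for samples of size $h>3$, with $x_1$ replaced by a quantity of order
$\min\{h^2x_1,1\}$ in \eqref{eq:size}. This could shorten the multi-round part of the analysis
in~\cite{DRSSV26}.

Our argument also needs the winning color to be known from the start. We do not know whether it can
be combined with symmetry breaking, so as to give an equally short proof of the bounds
of~\cite{SS25,D26} for arbitrary initial configurations.

\begin{thebibliography}{99}

\bibitem{BCN20}
L.~Becchetti, A.~Clementi, and E.~Natale.
Consensus dynamics: an overview.
\emph{ACM SIGACT News}, 51(1), 2020.

\bibitem{BCNPST}
L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale, R.~Silvestri, and L.~Trevisan.
Simple dynamics for plurality consensus.
In \emph{Proc.\ SPAA}, 2014. Statement numbers refer to the full version, arXiv:1310.2858.

\bibitem{BCEKMN17}
P.~Berenbrink, A.~Clementi, R.~Els\"asser, P.~Kling, F.~Mallmann-Trenn, and E.~Natale.
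Ignore or comply? On breaking symmetry in consensus.
In \emph{Proc.\ PODC}, 2017.

\bibitem{CMRSS25}
C.~Cooper, F.~Mallmann-Trenn, T.~Radzik, N.~Shimizu, and T.~Shiraga.
Asynchronous 3-majority dynamics with many opinions.
In \emph{Proc.\ SODA}, pages 4095--4131, 2025.

\bibitem{DRSSV26}
F.~d'Amore, J.~Rybicki, N.~Shimizu, T.~Shiraga, and R.~Vacus.
Nearly-optimal time-sample trade-off in consensus dynamics.
arXiv:2610.40562, 2026.

\bibitem{D26}
N.~D'Archivio.
Consensus time in 3-Majority and 2-Choices is determined by the maximum initial opinion density.
arXiv:2606.11778, 2026.

\bibitem{DGGN26}
N.~D'Archivio, G.~Giakkoupis, F.~Giroire, and E.~Natale.
Plurality consensus for $h$-Majority via first-repetition rules.
arXiv:2611.16037, 2026.

\bibitem{DGMSS11}
B.~Doerr, L.~A. Goldberg, L.~Minder, T.~Sauerwald, and C.~Scheideler.
Stabilizing consensus with the power of two choices.
In \emph{Proc.\ SPAA}, 2011.

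\bibitem{F75}
D.~A. Freedman.
On tail probabilities for martingales.
\emph{Annals of Probability}, 3(1):100--118, 1975.

\bibitem{GL18}
M.~Ghaffari and J.~Lengler.
Nearly-tight analysis for 2-choice and 3-majority consensus dynamics.
In \emph{Proc.\ PODC}, 2018. Section numbers refer to arXiv:1705.05583.

\bibitem{SS25}
N.~Shimizu and T.~Shiraga.
3-Majority and 2-Choices with many opinions.
In \emph{Proc.\ PODC}, 2025. arXiv:2503.02426.

\end{thebibliography}

\appendix
\section{A Useful Bound}\label{sec:app}

\begin{lemma}[exponential moment]\label{lem:mgf}
Let $X$ be the sum of $n$ independent copies of a random variable $\xi$ with values in $[-1,1]$.
For $0\le\theta\le1/2$,
\[
\E\big[e^{-\theta X}\big]\le\exp\big(-\theta\,\E[X]+n\theta^2\,\Var[\xi]\big).
\]
\end{lemma}
\begin{proof}
The variable $Z=-\theta(\xi-\E[\xi])$ has mean zero and $|Z|\le1$. Since $e^z\le1+z+z^2$ for
$|z|\le1$, we get $\E[e^Z]\le1+\theta^2\Var[\xi]\le e^{\theta^2\Var[\xi]}$. Multiply over the $n$
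copies.
\end{proof}

\end{document}
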